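\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,physics}
\newcommand{\Fn}{F^{\mathrm{null}}}
\newcommand{\Fm}{F^{\mathrm{meet}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\title{How many two-sided black holes does it take to imitate a wormhole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In holography, states with different spatial connectivity need not be linearly independent.
Gardiner studied two instances of this among the states obtained by permuting the right sides of $n$ thermofield doubles.
One can imitate the unpermuted state by the permuted ones, or imitate a single thermofield double by geometries none of which joins its two sides.
We give matching upper and lower bounds on the number of copies needed for each task, for every discrete spectrum.
For BTZ and AdS-Schwarzschild black holes the second task requires $n\approx e^{2S}$, and the optimal fidelity is asymptotically an error function of $\log n$.
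The first requires only $n\sim e^{S^{(2)}}$, where $S^{(2)}$ is the second R\'enyi entropy, and we find its crossover function as well.
The least number of geometries that accomplishes the first task is of order $e^{2S^{(2)}}$, in place of the doubly exponential number used previously.
}

\begin{document}
\maketitle

\section{Introduction}
Holography relates the connectivity of spacetime to entanglement \cite{VR}.
Since superposition can create or destroy entanglement, no linear operator measures connectivity on all states \cite{BM,Jafferis}, although geometric quantities can be approximately linear on restricted families of states \cite{ADS}.
The tension is sharpest when two observers jump into a black hole from opposite sides and ask whether they will meet \cite{MW}.
Connected states also arise from large superpositions of disconnected ones in non-isometric codes \cite{AEHPV}.

Gardiner \cite{Gardiner} made the question quantitative using $n$ thermofield double (TFD) states with permuted right sides, and introduced two optimal fidelities.
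The first, $\Fn_n$, is between the unpermuted state and a superposition of permuted states.
He expressed it as a sum over Young diagrams and showed that it is close to 1 once $n\gg e^{2S^{(2)}}$, where $e^{S^{(2)}}=Z(\beta)^2/Z(2\beta)$, using a superposition of about $2^{n/2}$ terms.
The second, $\Fm_n$, is between one TFD, shared by Alice and Bob, and the partial trace of a superposition in which no term connects them.
For this he gave lower bounds, which did not tend to 1 in his black hole example.
Neither threshold was determined for a general spectrum.

Here we determine both.
Let $\tau_l$ be the thermal weight outside the $l$ lowest energy levels.
We show that, up to absolute constants and a factor of two in $n$, $1-\Fm_n$ equals $\min_{l<n}(1+l^2/n)\tau_l$.
For a BTZ or AdS-Schwarzschild black hole above the Hawking--Page temperature, with entropy $S$ and heat capacity $C$, we obtain the sharper result
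\begin{equation}\label{main}
\Fm_n=\mathcal N\!\left(\frac{\tfrac12\log n-S}{\sqrt C}\right)+o(1)\qquad(G_N\to0),
\end{equation}
where $\mathcal N$ is the standard normal distribution function.
The threshold for $\Fn_n$ is $n\sim e^{S^{(2)}}$, the square root of the value in \cite{Gardiner}, and its crossover function is given in \eqref{scaling}.

Much is known for flat spectra, where the Gram matrix of our states is the inverse of the Weingarten matrix \cite{CM,Harrow} and the scale $n\sim\dim\mathcal H$ is familiar from Schur sampling \cite{CHW,OW}.
Our concern is with spectra that are far from flat, for which the two thresholds separate exponentially.

\section{An illustrative example}
Let Alice and Bob share $n=kN+1$ maximally entangled pairs of $N$-level systems, and single out the last pair.
Every term of $X=\sum_{a<n}(a\ n)$ rewires that pair.
Apply to Bob's other systems the projector $P_\mu$ onto the irrep of $S_{n-1}$ whose diagram is a rectangle with $N$ rows and $k$ columns.
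Then $X$ can only take the values $k$ and $-N$, according to whether the last system lengthens the first row or starts a new one.
A new row would antisymmetrize $N+1$ systems, which is impossible, so
\begin{equation}
XP_\mu=kP_\mu .
\end{equation}
The last pair is disconnected in every term on the left and connected on the right.
The case $k=1$ is the antisymmetric null state of \cite{Gardiner}.

Now move a fraction $\epsilon$ of the Schmidt weight outside the first $N$ levels.
By \eqref{schur} below, the new row then appears with probability $u\geq\epsilon k/(k+N)$.
The relative squared error of the identity is $(1+N/k)^2u\geq\epsilon(1+N/k)$.
Antisymmetrization thus amplifies a small tail by a factor $N$.
Avoiding this takes $k\gtrsim N$, or $n\gtrsim N^2$, which is the origin of the scale $e^{2S}$.

\section{Shared thermofield double states}
Let $\rho=e^{-\beta H}/Z(\beta)$ act on $\mathcal H$ with eigenvalues $x_1\geq x_2\geq\cdots$, padded with zeros if there are finitely many.
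Define
\begin{equation}
p_k=\sum_ix_i^k=\frac{Z(k\beta)}{Z(\beta)^k},\qquad \tau_l=\sum_{i>l}x_i .
\end{equation}
Note that $p_2=e^{-S^{(2)}}$ and $p_k\leq p_2^{k/2}$ for $k\geq2$.
We identify two-sided states with Hilbert--Schmidt operators on $\mathcal H^{\otimes n}$.
An element $a=\sum_\pi a_\pi\pi$ of $\mathbb C[S_n]$ gives the state $\ket a=a\rho^{\otimes n/2}$.
Overlaps are $\braket{\sigma}{\pi}=\expval{\sigma^{-1}\pi}$, where $\expval{\pi}$ has a factor $p_k$ for each $k$-cycle of $\pi$.

Put Alice and Bob on the last pair and write $m=n-1$.
Let $\mathcal D$ be the span of the $\ket\pi$ with $\pi(n)\neq n$.
Let $\mathcal C$ be the space of states $Y\otimes\rho^{1/2}$, with $Y$ any Hilbert--Schmidt operator on $\mathcal H^{\otimes m}$.
The optimal fidelities of \cite{Gardiner} are $\Fm_n=\|P_{\mathcal C}P_{\mathcal D}\|^2$ and the squared norm $\Fn_n$ of the projection of $\ket{\id}$ onto the other permutation states.
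Equivalently,
\begin{equation}\label{defs}
1-\Fn_n=\min_{a_{\id}=1}\braket{a},\qquad
1-\Fm_n=\inf_{0\neq y\in\mathcal C}\frac{\operatorname{dist}(y,\mathcal D)^2}{\|y\|^2}.
\end{equation}
Both fidelities are nondecreasing in $n$, since we can add a spectator TFD.

For a Young diagram $\lambda$, let $P_\lambda$ be the central projector, $d_\lambda$ the dimension, and $s_\lambda$ the Schur function of the $x_i$, so that $\tr(P_\lambda\rho^{\otimes n})=d_\lambda s_\lambda$.
We write $\mu\nearrow\lambda$ if $\lambda$ is $\mu$ plus a box, and $r(\lambda/\mu)$ for the row of that box.
Restriction from $S_n$ to $S_m$ is multiplicity free.
The Jucys--Murphy element $X=\sum_{a\leq m}(a\ n)$ acts on $P_\lambda P_\mu$ as the content, column minus row, of the box \cite{OV}.
Finally,
\begin{equation}
q(\lambda|\mu)=\frac{d_\lambda}{nd_\mu},\qquad L_\lambda=\frac{n!\,s_\lambda}{d_\lambda}
\end{equation}
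are the Plancherel transition probability and the eigenvalue of $\Omega_n=\sum_\pi\expval{\pi}\pi$ on $P_\lambda$.

\subsection{A lower bound on norms}
To show that a fidelity is small we must limit the cancellations in a superposition.
We will see that they are controlled by the row of the last box.

For $A\subset\{1,\ldots,m\}$ let $X_A=\sum_{a\in A}(a\ n)$.
If $Q$ is a projector of rank $r$ acting on the last factor of a tensor power, then
\begin{equation}\label{rank}
QX_AQ\geq-(r-1)Q .
\end{equation}
Indeed, $Q(a\ n)Q$ vanishes unless factor $a$ also lies in the range of the projector.
Decompose according to the set $B\subset A$ of factors that do.
On each piece $QX_AQ$ acts as the Jucys--Murphy element $X_B$ on a tensor power of $\mathbb C^r$.
Its eigenvalues are contents of diagrams with at most $r$ rows, which proves \eqref{rank}.

Next take any unitary representation of $S_n$, and let $w$ lie in the span of the ranges of the $P_\lambda P_\nu$ with $r(\lambda/\nu)\leq r$.
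Then
\begin{equation}\label{row}
\langle w,X_Aw\rangle\geq-(r-1)\|w\|^2 .
\end{equation}
It is enough to check this in one irrep $\lambda$, which Schur--Weyl duality realizes as the $GL(n)$ highest weight vectors of weight $\lambda$ in $(\mathbb C^n)^{\otimes n}$.
Write $P_\nu w=\sum_jw_j\otimes e_j$, and let $r'=r(\lambda/\nu)$.
The vector $w_j$ has weight $\nu+e_{r'}-e_j$ and lies in a sum of irreps with highest weight $\nu$, so it vanishes for $j>r'$.
Hence the last factor of $w$ lies in the span of $e_1,\ldots,e_r$, and \eqref{rank} applies.

To use this, adjoin a vacancy state $\ket*$ to $\mathcal H$.
Let $\mathcal K$ be the space of $n$ sites of which exactly one is vacant.
Define the isometry $Jv=v\otimes\ket*$ from $\mathcal H^{\otimes m}$ to $\mathcal K$, and let $V_i$ fill the vacancy with level $i$.
Since $a(v\otimes\ket i)=V_iaJv$, any group algebra elements $a_t$ and Hilbert--Schmidt operators $Y_t$ satisfy
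\begin{equation}\label{gram}
\Big\|\sum_ta_t(Y_t\otimes\rho^{1/2})\Big\|=\Big\|\Gamma^{1/2}\sum_ta_tJY_t\Big\|,\qquad
\Gamma=\sum_ix_iV_i^\dagger V_i .
\end{equation}
The operator $\Gamma$ commutes with $S_n$.
It is a thermal analogue of the operator diagonalized in port-based teleportation \cite{SSMH}.
Expanding $P_\lambda$ in characters, we also find
\begin{equation}\label{J}
J^\dagger\pi J=0\quad\text{if }\pi(n)\neq n,\qquad J^\dagger P_\lambda P_\mu J=q(\lambda|\mu)P_\mu .
\end{equation}

We have $\sum_{i\leq l}V_i^\dagger V_i=l+\xi_l$, where $\xi_l$ sums the swaps of the vacancy with all sites holding one of the first $l$ levels.
Let $\mathcal K_r$ be the closed span of the vectors $aP_\lambda P_\nu Jv$ with $r(\lambda/\nu)\leq r$.
Both $\xi_l$ and $\mathcal K_r$ split over the $S_n$ orbits of basis words $\ket{u_1\cdots u_m\,*}$.
The span of an orbit embeds isometrically in $\mathbb C[S_n]$, by sending the word to the normalized sum of its stabilizer.
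There $\xi_l$ is right multiplication by $X_A$ with $A=\{a:u_a\leq l\}$.
The space $\mathcal K_r$ lands in the span of the ranges of right multiplication by the $P_\lambda P_\nu$ above.
So \eqref{row} gives $l+\xi_l\geq\max(l-r+1,0)$ as a quadratic form on $\mathcal K_r$.
Summing by parts, $\Gamma=\sum_l(x_l-x_{l+1})(l+\xi_l)$, and therefore
\begin{equation}\label{key}
\langle\phi,\Gamma\phi\rangle\geq\tau_{r-1}\|\phi\|^2\qquad\text{for }\phi\in\mathcal K_r .
\end{equation}
Applied to the state $\ket{P_\lambda P_\mu}$, whose squared norm is $d_\mu s_\lambda$, this gives an inequality between Schur functions:
\begin{equation}\label{schur}
s_\lambda\geq q(\lambda|\mu)\,\tau_{r(\lambda/\mu)-1}\,s_\mu,\qquad\text{that is,}\qquad L_\lambda\geq\tau_{r(\lambda/\mu)-1}L_\mu .
\end{equation}

\subsection{Nearly null states}
A simple state already reaches the right scale.
Let $\Sigma$ be the sum of all transpositions and take $a=1-\Sigma/\expval{\Sigma}$.
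The mean of $\Sigma$ is $\binom n2p_2$ and its variance is $\binom n2(1-p_2^2)+n(n-1)(n-2)(p_3-p_2^2)$, as in the purity estimator of \cite{BOW}.
Hence
\begin{equation}\label{transp}
1-\Fn_n\leq\braket a\leq\frac{2}{n(n-1)p_2^2}+\frac4{n\sqrt{p_2}},
\end{equation}
which tends to zero when $np_2\to\infty$.

For the converse we start from the exact formula of \cite{Gardiner},
\begin{equation}
I_n\equiv\frac1{1-\Fn_n}=\sum_{\lambda\vdash n}\frac{d_\lambda^2}{n!}\,\frac1{L_\lambda}.
\end{equation}
Grow a diagram one box at a time with probabilities $q$.
Write $L_m$ for the value of $L$ after $m$ steps, $g_m=L_m/L_{m-1}$, and $\E_m$ for expectation given the $m$-th diagram.
Then $I_m=\E[1/L_m]$.
Fix the final size $n$ and assume $\tau\equiv\tau_{n-1}>0$.
By \eqref{schur}, every $g_m$ with $m\leq n$ is at least $\tau$.

We resolve $g$ according to the level of the last system.
For any $m$ define
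\begin{equation}
\Omega_{m+1,i}=\sum_{\pi\in S_{m+1}}\tr\!\big(\pi\,\rho^{\otimes m}\otimes\ketbra i\big)\,\pi .
\end{equation}
This element commutes with $S_m$ and represents a positive functional, so it acts on $P_\lambda P_\mu$ as a nonnegative number, which we call $L_mu_{m+1,i}$.
Then $g_{m+1}=\sum_ix_iu_{m+1,i}$.
Inserting the point $m+1$ into a cycle gives
\begin{equation}
\Omega_{m+1,i}=\Omega_m+x_i\sum_{a=1}^m(a\ \,m{+}1)\,\Omega^{(a)}_{m,i},
\end{equation}
where $\Omega^{(a)}_{m,i}$ is $\Omega_{m,i}$ with the marked point moved to $a$.
The coefficient of the identity in $P_\lambda P_\mu$ is the probability that the growth passes through $\mu$ and $\lambda$.
Take this coefficient in $P_\mu\Omega_{m+1,i}$ and in $P_\mu\Omega_{m+1,i}^\dagger\Omega_{m+1,j}$.
Different cosets of $S_m$ give no cross terms, so
\begin{equation}\label{rec}
\E_m[u_{m+1,i}]=1,\qquad
\E_m[u_{m+1,i}u_{m+1,j}]=1+m\,x_ix_j\,\E_m\!\left[\frac{u_{m,i}u_{m,j}}{g_m^2}\right].
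\end{equation}

Let $W^{ij}_m=\E[u_{m,i}u_{m,j}/(L_mg_m^2)]$.
Using $1/g=1-(g-1)+(g-1)^2/g$, the relation $L_m=L_{m-1}g_m$, and $g\geq\tau$, we obtain from \eqref{rec}
\begin{align}
0\leq I_{m+1}-I_m&\leq\frac m\tau\sum_{i,j}x_i^2x_j^2\,W^{ij}_m,\\
W^{ij}_m&\leq\tau^{-3}\big(I_{m-1}+(m-1)x_ix_jW^{ij}_{m-1}\big).
\end{align}
Suppose $nx_1^2<\tau^3$.
Induction from $W^{ij}_1=I_1=1$ gives $W^{ij}_m\leq I_m/(\tau^3-mx_ix_j)$.
Expanding the geometric series, $\log(I_{m+1}/I_m)\leq\sum_{k\geq2}m^{k-1}p_k^2\,\tau^{2-3k}$.
Summing over $m<n$ yields
\begin{equation}\label{nullbound}
1-\Fn_n\geq\exp\!\big(-\tau^2\,\Phi(n/\tau^3)\big),\qquad
\Phi(t)=\sum_{k\geq2}\frac{t^kp_k^2}{k}.
\end{equation}
If $nx_1^2\geq\tau^3$ the series diverges and the bound is trivially true.
Since $\tau\geq1-\sqrt{np_2}$, it follows that $\Fn_n\leq2(np_2)^2$ whenever $np_2\leq1/16$.
Together with \eqref{transp}, this places the threshold at $n\sim1/p_2$ for every spectrum.

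The bound \eqref{nullbound} is in fact asymptotically exact.
Consider a sequence of systems with $n\to\infty$ and $\tau\to1$.
The case $np_2\to\infty$ is settled by \eqref{transp}.
Otherwise we may pass to a subsequence on which $n^{k/2}p_k\to\alpha_k<\infty$ for all $k\geq2$.
Put $s=\sum_{k\geq2}\alpha_k^2/k$.
If $s=\infty$, then $\Phi(n)\to\infty$.
If $s<\infty$, some $\alpha_k$ is less than 1, so $\limsup nx_1^2<1$.
The bound $n^kp_k^2\leq(nx_1^2)^{k-2}(np_2)^2$ then shows that both $\Phi(n)$ and $\Phi(n/\tau^3)$ tend to $s$.
It remains to exhibit states whose squared norm approaches $e^{-s}$.

Let $c(\pi)$ count the nontrivial cycles of $\pi$, and take
\begin{equation}
a=\sum_\pi(-1)^{c(\pi)}\expval{\pi}\,\pi,
\end{equation}
restricted to $c(\pi)\leq M$ and to cycles of length at most $\kappa$.
We evaluate its norm by the counting that underlies Kerov's central limit theorem \cite{IO}.
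Pairs $(\pi,\sigma)$ fall into a bounded number of classes under simultaneous conjugation.
Suppose they move the sets $A$ and $B$, and disagree at $e$ points of $A\cap B$.
The class has $O(n^{|A\cup B|})$ members, each contributing $O(n^{-(|A|+|B|+|A\triangle B|+e)/2})$, for a total of $O(n^{-e/2})$.
Only $e=0$ survives, in which case $\pi$ and $\sigma$ share some cycles and are otherwise disjoint.
There are asymptotically $n^k/k$ cycles of length $k$, so with $s_\kappa=\sum_{k=2}^\kappa\alpha_k^2/k$,
\begin{equation}
\braket a\to\sum_{h+i\leq M,\ h+j\leq M}\frac{s_\kappa^h\,(-s_\kappa)^i\,(-s_\kappa)^j}{h!\,i!\,j!}.
\end{equation}
Letting $M\to\infty$ and then $\kappa\to\infty$ gives $e^{-s}$.
We conclude that whenever $n\to\infty$ and $\tau_{n-1}\to1$,
\begin{equation}\label{scaling}
1-\Fn_n=\exp\bigg(-\sum_{k\geq2}\frac{n^k}{k}\frac{Z(k\beta)^2}{Z(\beta)^{2k}}\bigg)+o(1).
\end{equation}
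Some condition on the tail is needed, since there are exact null states once $n$ exceeds the rank of $\rho$.

\subsection{Meeting in a black hole interior}
We first bound $\Fm_n$ from above, allowing all of $\mathcal D$ and all of $\mathcal C$.
Both spaces are preserved by the orthogonal projections $y\mapsto P_\mu yP_\nu$ with $\mu,\nu\vdash m$.
In \eqref{defs} we may therefore take $y=Y\otimes\rho^{1/2}$ with $Y=P_\mu YP_\nu$, and compare it to $\ket\psi\in\mathcal D$ with $\psi=P_\mu\psi P_\nu$.

If $\mu\neq\nu$, then $P_\lambda\psi$ can be nonzero only for $\lambda=\mu\cup\nu$.
Taking adjoints preserves both spaces and exchanges $\mu$ with $\nu$.
So in all cases we may assume $r(\lambda/\nu)\leq r(\lambda/\mu)$ whenever $P_\lambda\psi\neq0$.

Set $\phi=JY-\psi J\rho^{\otimes m/2}$.
For each $\lambda$ with $\mu\nearrow\lambda$, the range of $P_\lambda\phi$ lies in $\mathcal K_{r(\lambda/\mu)}$.
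By \eqref{gram} and \eqref{key},
\begin{equation}
\big\|y-\ket\psi\big\|^2\geq\sum_\lambda\tau_{r(\lambda/\mu)-1}\|P_\lambda\phi\|^2 .
\end{equation}
On the other hand $J^\dagger\phi=Y$ by \eqref{J}, so
\begin{equation}
\|Y\|^2=\sum_\lambda\langle P_\lambda JY,P_\lambda\phi\rangle\leq\|Y\|\sum_\lambda\sqrt{q(\lambda|\mu)}\,\|P_\lambda\phi\| .
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{converse}
\frac1{1-\Fm_n}\leq\max_{\mu\vdash m}\sum_\lambda\frac{q(\lambda|\mu)}{\tau_{r(\lambda/\mu)-1}} .
\end{equation}

The Plancherel process rarely adds a box far below row $\sqrt m$.
Let the box be in row $l+1$ and column $j+1$.
Then $lj\leq m$, so $l^2\leq(j-l)^2+2m$.
The mean of $(j-l)^2$ under $q$ is $m$, because $J^\dagger X^2J=m$.
Thus the mean of $l^2$ is at most $3m$.
Since also $l\leq m$, \eqref{converse} implies, for any $l_0$,
\begin{equation}\label{upper}
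\frac1{1-\Fm_n}\leq\frac1{\tau_{l_0}}+\frac{3m}{\min_{l_0<l\leq m}l^2\tau_l}.
\end{equation}
As the mean of $1+l^2/m$ is at most 4, it also implies
\begin{equation}\label{Delta}
1-\Fm_{m+1}\geq\tfrac14\Delta(m),\qquad
\Delta(m)\equiv\min_{0\leq l\leq m}\Big(1+\frac{l^2}m\Big)\tau_l .
\end{equation}

For the opposite direction, let $\mu$ be the rectangle with $l$ rows and $k$ columns, and take $m=kl$.
We may assume that $\rho$ has rank at least $l$.
If it does not, the $k=1$ rectangle with as many rows as the rank gives fidelity 1 with fewer copies.
The projector onto the diagram with a new row is $\Pi=P_\mu(k-X)/(k+l)$.
Comparing $\ket{kP_\mu}\in\mathcal C$ with $\ket{XP_\mu}\in\mathcal D$ gives
\begin{equation}\label{rect}
1-\Fm_{kl+1}\leq\Big(1+\frac lk\Big)^2u,\qquad
u=\frac{\tr(\Pi\rho^{\otimes n})}{\tr(P_\mu\rho^{\otimes m})}.
\end{equation}
Let $e_{ij}=\sum_{a\leq m}\ketbra{i}{j}_a$, so that $\bra iX\ket j=e_{ji}$.
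Let $\expval{\cdot}_\mu$ denote the expectation in the normalized state $P_\mu\rho^{\otimes m}$.
Then $u=\sum_ix_i\eta_i$ with $\eta_i=\expval{k-e_{ii}}_\mu/(k+l)$, and $0\leq\eta_i\leq k/(k+l)$.

We need two estimates for $u$.
Let $Q$ project the last system onto its first $h$ levels, where $1\leq h\leq l$.
By \eqref{rank}, $\|\Pi Q\Pi\|=\|Q\Pi Q\|\leq(k+h-1)/(k+l)$, so
\begin{equation}\label{leak}
\Pi(1-Q)\Pi\geq\frac{l+1-h}{k+l}\,\Pi .
\end{equation}
Tracing this against $\rho^{\otimes n}$, which commutes with $\Pi$, gives $\frac{l+1-h}{k+l}\,u\leq\sum_{i>h}x_i\eta_i$.
Hence
\begin{equation}\label{u1}
u\leq\frac{k\,\tau_h}{l+1-h}.
\end{equation}

The second estimate is better for wide rectangles.
We claim that $x_i\eta_i\leq4/l$ for every $i$.
This is clear if $x_i\leq4/l$.
Otherwise the number $h$ of levels with $x_j>x_i/2$ is at most $l/2$, and the $(i,i)$ entry of \eqref{leak} gives
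\begin{equation}
\frac{l}{2(k+l)}\,\eta_i\leq\frac1{(k+l)^2}\sum_{j>h}\expval{e_{ji}e_{ij}}_\mu .
\end{equation}
Cyclicity of the trace gives $x_i\expval{e_{ji}e_{ij}}_\mu=x_j\expval{e_{ij}e_{ji}}_\mu$.
With $[e_{ij},e_{ji}]=e_{ii}-e_{jj}$, this becomes
\begin{equation}
(x_i-x_j)\expval{e_{ji}e_{ij}}_\mu=x_j\expval{e_{ii}-e_{jj}}_\mu\leq kx_j .
\end{equation}
The sum over $j>h$ is therefore at most $2k/x_i$, which proves the claim.
Consequently, for any $h\geq0$,
\begin{equation}\label{u2}
1-\Fm_{kl+1}\leq\Big(1+\frac lk\Big)^2\Big(\tau_h+\frac{4h}l\Big).
\end{equation}

Finally, take any $m\geq1$ and let $h$ attain the minimum in $\Delta(m)$.
If $h\geq1$, choose $l=2h$ and $k=\min(2h,\lfloor m/h\rfloor)$, so that $kl\leq2m$.
Then \eqref{rect} and \eqref{u1} bound the infidelity by $(k/h+4+4h/k)\tau_h\leq8(1+h^2/m)\tau_h$.
If $h=0$ the same bound is trivial.
Combining this with \eqref{Delta}, for every spectrum and every $m\geq1$,
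\begin{equation}\label{twosided}
\tfrac14\Delta(2m)\leq1-\Fm_{2m+1}\leq8\,\Delta(m).
\end{equation}

\section{Harmonic oscillator}
For an oscillator with $N=1/\beta\omega\gg1$ we have $\tau_l=e^{-l/N}$ and $1/p_2\approx2N$.
Nearly null states thus appear at $n\sim N$.
For the meeting problem put $n\approx cN\log N$.
If $c<1$, apply \eqref{upper} with $l_0\approx N^{3/4}$.
The function $l^2\tau_l$ is log-concave and is much larger than $n$ at both endpoints, so $\Fm_n\to0$.
If $c>1$, use \eqref{rect} and \eqref{u1} with $k=1$ and $h\approx(1-\epsilon)l$.
The infidelity is $O(nN^{-c(1-\epsilon)})$, which tends to zero for small enough $\epsilon$.
The transition is therefore at $n\approx N\log N$, and the sign irrep used in \cite{Gardiner} attains it.
This happens because the tail falls off quickly.

\section{Black holes with $T>T_{HP}$}
Consider a holographic CFT on $S^{d-1}$, $d\geq2$, at fixed $T=1/\beta>T_{HP}$.
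We assume the usual semiclassical limit \cite{HP,Witten} in the following form.
As $G_N\to0$, the function $G_N\log Z(b)$ and its first two derivatives converge to their classical black hole values, uniformly on compact subsets of $0<b<1/T_{HP}$.

Let $S(b)$ be the exact thermal entropy, $S=S(\beta)$, and $C=\beta^2\partial_\beta^2\log Z$.
Both $S$ and $C$ are of order $1/G_N$.
In AdS units, a black hole of radius $r_+>1$ has entropy proportional to $r_+^{d-1}$ and temperature $(dr_+^2+d-2)/4\pi r_+$.
The temperature increases with $r_+$, while its ratio to $r_+$ does not.
So, uniformly for $b$ in a compact subset of $(0,\beta]$,
\begin{equation}\label{eos}
\beta/b\leq S(b)/S+o(1).
\end{equation}

We need $\tau_l$ in two regimes.
The first is the standard Gaussian one \cite{Strassen}.
Draw a level $i$ with probability $x_i$ and let $W=-\log x_i$.
This variable has mean $S$ and variance $C$.
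It is asymptotically normal, because convergence of $G_N\partial_b^2\log Z$ implies convergence of its standardized moment generating function.
For any $t>0$,
\begin{equation}
\Pr(W>\log l+t)-e^{-t}\leq\tau_l\leq\Pr(W>\log l).
\end{equation}
The right inequality uses $x_i\leq1/i$.
The left one holds because $l$ levels of weight below $e^{-t}/l$ carry total weight below $e^{-t}$.
Taking $t=C^{1/4}$,
\begin{equation}\label{clt}
\tau_l\to1-\mathcal N(y)\qquad\text{when }\log l=S+y\sqrt C+o(\sqrt C).
\end{equation}

For the far tail, let $S\leq\log l=O(S)$.
Choose $b$ with $S(b)=\log l+c\sqrt S$, where $c$ is a large constant.
By Chebyshev's inequality, at inverse temperature $b$ the levels within two standard deviations of the mean energy carry weight at least $3/4$.
Each has weight $e^{-S(b)+O(\sqrt S)}$, so removing the first $l$ levels leaves weight at least $1/2$.
Reweighting from $b$ to $\beta$ gives
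\begin{equation}\label{far}
\log\tau_l\geq-D(b)-O(\sqrt S),\qquad
D(b)=\int_S^{S(b)}\Big(\frac\beta{b'}-1\Big)\,dS(b').
\end{equation}

Now fix $y$ and let $\frac12\log n=S+y\sqrt C+o(1)$.
In \eqref{u2} take $\epsilon=1/\log n$ and
\begin{equation}
k=\lfloor\sqrt m/\epsilon\rfloor,\qquad l=\lfloor\epsilon\sqrt m\rfloor,\qquad h=\lfloor\epsilon^2\sqrt m\rfloor .
\end{equation}
By \eqref{clt}, $\liminf\Fm_n\geq\mathcal N(y)$.

For the reverse inequality use \eqref{upper} with $l_0=\lceil\sqrt n\log n\rceil$.
We have $\tau_{l_0}\to1-\mathcal N(y)$, so we only need $l^2\tau_l/n\to\infty$ uniformly for $l_0<l\leq m$.
For $e^S\leq l\leq m$, \eqref{eos} gives $\beta/b\leq2+o(1)$, and then \eqref{far} gives
\begin{equation}
\log(l^2\tau_l/n)\geq\tfrac12(\log l-S)-O(\sqrt S).
\end{equation}
This diverges when $\log l\geq S+M\sqrt C$ for a large constant $M$.
For smaller $l>l_0$, \eqref{clt} bounds $\tau_l$ away from zero, while $l^2/n\geq\log^2n$.
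This proves \eqref{main} at fixed $y$.
Both sides are monotone in $n$ and $\mathcal N$ is continuous, so the error is uniform in $n$.

Rectangles do exponentially better here than the sign irrep.
The lower bound of \cite{Gardiner} for a diagram $\mu$ is $1-(\sum_\lambda q(\lambda|\mu)L_\mu/L_\lambda)^{-1}$.
For the sign irrep, \eqref{schur} shows that this is at most $1/(n\tau_{n-1})$.
For BTZ, $D(b)=(\zeta-1)^2S/2+o(S)$ when $S(b)=\zeta S$.
So that bound is still exponentially small at $n=e^{\zeta S}$ for every $2<\zeta<2+\sqrt3$, where the true fidelity tends to 1.

We can also explain why the bounds of \cite{Gardiner} stalled for $T<2T_{HP}$.
The approximation used there is $Z(\beta)=z$ and $Z(k\beta)=1$ for $k\geq2$.
It is the limit of spectra with one level of weight $1/z$ and the remaining weight spread ever more thinly.
In this limit $\tau_l=1-1/z$ for all $l\geq1$, and \eqref{converse} gives $\Fm_n\leq1/z$ for every $n$.\footnote{By our evaluation the trivial-irrep bound of \cite{Gardiner} tends to $1/z$. The limit $1-1/z$ quoted there is its complement.}
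No better estimate could have reached 1.
The approximation discards the finite number of black hole microstates, which is what sets the threshold.

Turning to $\Fn_n$, the difference
\begin{equation}
S-S^{(2)}=\int_\beta^{2\beta}(2\beta-b)\,\partial_b^2\log Z\,db
\end{equation}
is at least of order $1/G_N$.
Hence $\tau_{n-1}\to1$ for $n\sim e^{S^{(2)}}$, and \eqref{scaling} applies.
If $T>2T_{HP}$, then $x_1^2/p_2$ is the largest thermal weight at $2\beta$, which tends to zero.
Only $k=2$ survives:
\begin{equation}
1-\Fn_n\to e^{-t^2/2},\qquad t=nZ(2\beta)/Z(\beta)^2 .
\end{equation}
If $T_{HP}<T<2T_{HP}$, set the vacuum energy to zero and suppose that $Z(k\beta)$ tends to its finite thermal AdS value $z_k\geq1$ for $k\geq2$.
Then
\begin{equation}
1-\Fn_n\to\exp\bigg(-\sum_{k\geq2}\frac{z_k^2t^k}k\bigg),\qquad t=n/Z(\beta)^2 .
\end{equation}
The series diverges for $t\geq1$, so the limiting fidelity reaches 1 at a finite value of $t$.
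Neglecting the thermal gas, the infidelity is $(1-t)e^t$ for $t\leq1$ and zero afterwards.

\section{Dependence on Newton's constant $G_N$}
The nearly null state of \cite{Gardiner} has $e^{e^{O(1/G_N)}}$ terms, and that paper suggested that far fewer might do.
The state in \eqref{transp} has $\binom n2+1$ terms, so $O(p_2^{-2})$ terms suffice for any fixed fidelity below 1.
We now show that this order is optimal, however large $n$ is.

Take any $K$ permutations including the identity.
Their Gram matrix is $1+p_2A_2+p_3A_3+B$, where $A_2$ and $A_3$ are the adjacency matrices for differing by a transposition and by a 3-cycle.
The entries of $B$ lie between 0 and $p_2^2$, so $\|B\|\leq Kp_2^2$.
Two distinct permutations have at most three common $A_2$ neighbours.
The row sums of $A_2^2$ are thus at most $4K$, and $\|A_2\|\leq2\sqrt K$.

The matrix $A_3$ can have large positive eigenvalues, but we need only a lower bound.
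Call a set $\{\sigma\,(a\ d):d\neq a\}$, labeled by $\sigma$ and $a$, a star.
A star through the identity consists of the identity and all 3-cycles sending a given point to another given point.
From this we read off three facts:
\begin{itemize}
\item Each star is a clique, and each adjacent pair lies in exactly three stars.
\item Two distinct stars share at most two elements.
\item Every triangle lies in a star or is a coset of a cyclic group of order three.
\end{itemize}
Also, a distinct nonadjacent pair has at most 40 common neighbours.
This is because the factors of a product of two 3-cycles that moves at least four points lie in its support, which has at most six points.

Call a star heavy if it contains more than $\sqrt K+1$ of our permutations.
Each permutation lies in at most $3\sqrt K$ heavy stars, so the sum $H$ of their adjacency matrices obeys $H\geq-3\sqrt K$.
The remainder $R=A_3-H$ has entries of modulus at most 2, supported on adjacent pairs lying in no heavy star or in at least two.
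Within any one star, a permutation has at most $3\sqrt K$ neighbours in $R$.
For a light star this follows from its size.
For a heavy one, each such neighbour accounts for a different further heavy star.

Count two-step walks in $R$ from a fixed permutation.
At most $K$ return to it, at most $40K$ end at a nonadjacent point, and at most $K(9\sqrt K+1)$ close a triangle.
Hence $\|R\|^2\leq204K^{3/2}$, and $A_3\geq-18K^{3/4}$.

As in \eqref{defs}, the infidelity is at least the smallest eigenvalue of the Gram matrix.
The fidelity attainable with these permutations is therefore at most $2p_2K^{1/2}+18p_2^{3/2}K^{3/4}+p_2^2K$.
Since it is also at most 1, we get
\begin{equation}
F\leq21\,p_2\sqrt K .
\end{equation}
The least number of geometries needed for any fixed fidelity strictly between 0 and 1 is thus of order $e^{2S^{(2)}}=e^{O(1/G_N)}$.
This is the singly exponential scale at which linearity of holographic entropy was found to fail in \cite{ADS}.

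\section{Additional discussion}
An exact null state gives an exact solution of the meeting problem, and for this reason \cite{Gardiner} regarded meeting as the weaker requirement.
For approximate states of black holes the order is reversed.
Take $n$ with $\log n$ a fixed multiple of $S$ strictly between $S^{(2)}$ and $2S$.
The full pattern of connections then cannot be measured even approximately, since one pattern is nearly a superposition of the others.
Yet the projector $1-P_{\mathcal D}$ annihilates every superposition of permuted geometries in which Alice and Bob are disconnected.
By \eqref{main}, it has expectation value close to 1 in every state where they share a TFD.
On these states it serves as a linear meeting observable.
No operator can play this role once $n$ passes $e^{2S}$, the effective dimension of the two-sided Hilbert space.

Some questions remain.
For a general spectrum \eqref{twosided} determines the meeting infidelity only up to constants, and we have not minimized the number of terms in a meeting superposition.
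Our disconnected geometries are also only the permuted TFDs.
Enlarging this family can lower the threshold, and including all product states removes it altogether \cite{MW}.
It would be interesting to find the threshold when the other wormholes may carry matter or time shifts.

\begin{thebibliography}{99}
\bibitem{VR} M. Van Raamsdonk, \emph{Building up spacetime with quantum entanglement}, arXiv:1005.3035.
\bibitem{BM} D. Berenstein and A. Miller, \emph{Can topology and geometry be measured by an operator measurement in quantum gravity?}, arXiv:1605.06166.
\bibitem{Jafferis} D. L. Jafferis, \emph{Bulk reconstruction and the Hartle-Hawking wavefunction}, arXiv:1703.01519.
\bibitem{ADS} A. Almheiri, X. Dong and B. Swingle, \emph{Linearity of holographic entanglement entropy}, arXiv:1606.04537.
\bibitem{MW} D. Marolf and A. C. Wall, \emph{Eternal black holes and superselection in AdS/CFT}, arXiv:1210.3590.
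\bibitem{AEHPV} C. Akers, N. Engelhardt, D. Harlow, G. Penington and S. Vardhan, \emph{The black hole interior from non-isometric codes and complexity}, arXiv:2207.06536.
\bibitem{Gardiner} J. Gardiner, \emph{Null states from large superpositions of two-sided black holes}, arXiv:2206.06352.
\bibitem{CM} B. Collins and S. Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, arXiv:1701.04493.
\bibitem{Harrow} A. W. Harrow, \emph{Approximate orthogonality of permutation operators, with application to quantum information}, arXiv:2309.00715.
\bibitem{CHW} A. M. Childs, A. W. Harrow and P. Wocjan, \emph{Weak Fourier-Schur sampling, the hidden subgroup problem, and the quantum collision problem}, quant-ph/0609110.
\bibitem{OW} R. O'Donnell and J. Wright, \emph{Quantum spectrum testing}, arXiv:1501.05028.
\bibitem{OV} A. M. Vershik and A. Yu. Okounkov, \emph{A new approach to the representation theory of the symmetric groups II}, math/0503040.
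\bibitem{SSMH} M. Studzi\'nski, S. Strelchuk, M. Mozrzymas and M. Horodecki, \emph{Port-based teleportation in arbitrary dimension}, arXiv:1612.09260.
\bibitem{BOW} C. B\u{a}descu, R. O'Donnell and J. Wright, \emph{Quantum state certification}, arXiv:1708.06002.
\bibitem{IO} V. Ivanov and G. Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, math/0304010.
\bibitem{HP} S. W. Hawking and D. N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Commun. Math. Phys. \textbf{87} (1983) 577.
\bibitem{Witten} E. Witten, \emph{Anti-de Sitter space, thermal phase transition, and confinement in gauge theories}, hep-th/9803131.
\bibitem{Strassen} V. Strassen, \emph{Asymptotische Absch\"atzungen in Shannons Informationstheorie}, Trans. Third Prague Conf. Information Theory (1962) 689.
\end{thebibliography}

\end{document}
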